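# INVARIANT QUANTIZATION OF SYMPLECTIC SYMMETRIC SPACES

Claude

*Autonomous unpublished manuscript*

## Contents

Introduction
1. Generalities
2. Decompositions
3. The simple case
4. Results on triples without semisimple factor
5. The obstruction – An example in dimension 10

References

# Introduction

Weyl's calculus on $\mathbb R^{2n}$ turns functions into operators, respects products and Poisson brackets as $\hbar\to0$, and commutes exactly with the affine symplectic group. The symplectic symmetric spaces of Bieliavsky's thesis [Bi1] are the curved spaces on which one expects such a calculus. We determine when it exists:

*A simply connected symplectic symmetric space $G/K$ has an invariant strict quantization by unitary representations of $G$ if and only if the isotropy representation of the noncompact semisimple part of $K$ lifts to the metaplectic group.*

The group $G$ need not be solvable or semisimple, and no invariant metric or polarization is assumed. The condition can fail, as an example in dimension 10 shows. We now describe the five chapters and the earlier work related to each.

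**Chapter 1. Generalities**

Invariant *formal* star products exist on every symplectic symmetric space, by Fedosov's construction [Fe]. Weinstein [We] proposed looking for non-formal ones. Invariant non-formal quantizations have been obtained for several families:

- Hermitian symmetric spaces [Ber, Bo-Le-Up, La] and cotangent bundles of Riemannian spaces [La];
- elementary solvable spaces [Bi2, Bi-Ga];
- the hyperbolic plane, with explicit kernels [Un, Bi-De-Sp].

A recent account is [Bi3]. Semisimple orbits also carry convergent invariant products on Fréchet spaces of analytic functions [Sc].

We use the operator norm conditions of Rieffel and Landsman at $\hbar=0$, together with Weyl's rule relating the calculus to the representation (Definition 1.2). We do not require the image of the quantization map to be closed under products. An invariant deformation in that stronger sense already fails to exist on the sphere [Ri1]. We do not treat Weinstein's question on three-point kernels. The main result is Theorem 1.4.

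**Chapter 2. Decompositions**

Chapter 4 of [Bi1] splits off the semisimple factor and studies the rest when the radical is isotropic. We prove that, in the rest, the nilradical is always *coisotropic* (Theorem 2.1).

**Chapter 3. The simple case**

The hyperbolic spaces are treated with the Kohn–Nirenberg rule (compare [vD-Pe]). For the others we average small rotations and use the calculus of Rieffel [Ri2] and Nelson–Venkatesh [Ne-Ve]. Since $K$ need not be compact, one cannot cut off symbols without losing invariance. Invariant theory controls the contribution from infinity.

**Chapter 4. Results on triples without semisimple factor**

The representations are built by the inductive method of Kirillov and Duflo [Ki, Du]. As in [Un, Bi-Ga], the quantizer is the symmetry multiplied by an invariant function. The new ingredient is an exact commutator identity (Lemma 4.4).

**Chapter 5. The obstruction**

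We prove that the metaplectic condition is necessary and give the example. The condition is related to Duflo's admissibility [Du] and to the invariant $Mp^c$-structures of [Ca-Gu-LF-Ra].

# Chapter 1. Generalities

**Definition 1.1.** *A Hamiltonian symmetric triple (H.S.T.) is a triple $(\mathfrak g,\sigma,\xi)$ where*

(i) *$\mathfrak g$ is a finite-dimensional real Lie algebra and $\sigma$ is an involutive automorphism, with $(\pm1)$-eigenspaces $\mathfrak k$ and $\mathfrak p$;*

(ii) *$\xi\in\mathfrak g^*$ vanishes on $\mathfrak p$ and has coadjoint stabilizer $\mathfrak k$;*

(iii) *$\ker\xi$ contains no nonzero ideal.*

Let $G$ be the simply connected group of $\mathfrak g$ and $K$ the analytic subgroup of $\mathfrak k$. Then $M=G/K$ is a simply connected symplectic symmetric space, of dimension $2n$, with base point $o$. Its moment map $\lambda:M\to\mathfrak g^*$ satisfies
$$\lambda_X(go)=\xi(\mathrm{Ad}(g^{-1})X),\qquad\{\lambda_X,\lambda_{X'}\}=\lambda_{[X,X']}.$$
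Every simply connected symplectic symmetric space arises in this way. One may take for $\mathfrak g$ the Hamiltonians of all infinitesimal automorphisms, with $\sigma=s_o^*$ and $\xi$ the evaluation at $o$ [Bi1, Chapter 1].

Objects below depend on a small parameter $\hbar>0$. For operators, $O(\cdot)$ refers to the operator norm, and implied constants are bounded by continuous seminorms of the test functions involved. For a unitary representation $\pi$ of $G$ and a basis $X_j$ of $\mathfrak g$, put
$$\hat X=-i\hbar\,d\pi(X),\qquad\Lambda=\sum\hat X_j^2 .$$

**Definition 1.2.** *An invariant quantization consists, for $\hbar$ in a set accumulating at $0$, of unitary representations $\pi$ of $G$ on Hilbert spaces $H$ and linear maps $Q:C_c^\infty(M)\to\mathcal B(H)$ such that*

(Q0) $Q(\bar f)=Q(f)^*$ *and* $\pi(g)Q(f)\pi(g)^{-1}=Q(f\circ g^{-1})$;

(Q1) $Q(f)=O(1)$ *and* $\|Q(f)\|\to\|f\|_\infty$;

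(Q2) $Q(f)Q(f')=Q(ff')+O(\hbar)$;

(Q3) $\frac i\hbar[Q(f),Q(f')]=Q(\{f,f'\})+O(\hbar)$;

(Q4) $\pi(\exp\hbar X)Q(f)=Q(e^{i\lambda_X}f)+O(\hbar)$, *locally uniformly in* $X\in\mathfrak g$.

**Definition 1.3.** *Let $L\subset K$ be the analytic subgroup corresponding to the noncompact simple ideals of a Levi factor of $\mathfrak k$. The triple is admissible if $L\to Sp(\mathfrak p)$ lifts to $Mp(\mathfrak p)$, that is, if every loop in $L$ has even Maslov index on $\mathfrak p$.*

**Theorem 1.4.** *An H.S.T. has an invariant quantization if and only if it is admissible. In that case it has one defined for all sufficiently small $\hbar$.*

The rest of this chapter contains the tools for the existence proof.

**Lemma 1.5.** (i) *Given (Q0), (Q2) and $Q(f)=O(1)$, condition (Q1) holds as soon as $\liminf\|Q(f)\|>0$ for one $f$.*

(ii) *If two triples have invariant quantizations for all small $\hbar$, so does their direct sum.*

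PROOF. (i) Along any ultrafilter converging to $0$, $Q$ defines a $*$-homomorphism from $C_c^\infty(M)$ into the ultraproduct of the algebras $\mathcal B(H)$. It decreases spectral radii, so it extends to $C_0(M)$. Its kernel is a proper closed $G$-invariant ideal, hence zero. It is therefore isometric.

(ii) Take tensor products. The estimates hold for functions $f_1\otimes f_2$, and extend to all test functions by Fourier expansion in product charts. Then apply (i). ∎

Unbounded operators are regarded as sesquilinear forms on a dense $G$-invariant space of smooth vectors. For $\varphi\in C_c^\infty(G)$ put
$$T[\varphi]=\int\varphi(g)\,\pi(g)T\pi(g)^{-1}dg .$$
Let $\mathcal M$ be a space of $\hbar$-dependent operators, stable under multiplication by bounded scalars. We write $\mathcal{DM}$ for the span of $\mathcal M$ and its iterated commutators with $d\pi(\mathfrak g)$. These commutators cost no power of $\hbar$, because $[d\pi(X),T][\varphi]=T[\varphi']$, where $\varphi'$ is a fixed differential operator applied to $\varphi$.

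A *quantizer* is an operator $\Omega$ commuting with $\pi(K)$. It defines an equivariant map
$$Q(f)=\int_Mf(go)\,\pi(g)\Omega\pi(g)^{-1}\,d(go).$$
We have $Q(f)=\Omega[\varphi]$ for a test function $\varphi$ whose support projects onto that of $f$. Replacing $\Omega$ by $\mathrm{Re}\,\Omega=\frac12(\Omega+\Omega^*)$ gives (Q0).

**Lemma 1.6.** *Let $\varepsilon$ be a positive power of $\hbar$ and $\Pi$ a family of orthogonal projections. Suppose that for some $C$,*
$$(\hat X-\xi(X))\mathcal M\subset\varepsilon\,\mathcal{DM}\quad(X\in\mathfrak g),\qquad T[\varphi]\Pi=O(\hbar^{-C})\quad(T\in\mathcal M).$$
*Then, for $T\in\mathcal M$:*

(i) *$\hat X_1\cdots\hat X_kT[\varphi]\Pi=O(\hbar^{-C})$ for all $X_1,\dots,X_k\in\mathfrak g$;*

(ii) *$(1-h(\hat X))T[\varphi]\Pi=O(\hbar^\infty)$ if $h\in C_c^\infty(\mathbb R)$ equals $1$ near $\lambda_X(\mathrm{supp}\,\varphi\cdot o)$.*

PROOF. Moving $\hat X$ past $\pi(g)$ gives
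$$\hat XT[\varphi]=T[\lambda_X\varphi]+\varepsilon\sum T_i[D_i\varphi],$$
with $T_i\in\mathcal M$ and $D_i$ differential operators. This proves (i).

Solve the resulting transport equations to order $k$ and apply Duhamel's formula. Up to an error $O(\varepsilon^k\hbar^{-C}\langle s\rangle^{C_k})$, the operator $e^{is\hat X}T[\varphi]\Pi$ equals $T[e^{is\lambda_X}\varphi]\Pi$ plus terms $\varepsilon^js^lT'[e^{is\lambda_X}\varphi']\Pi$, with $l\ge1$ and $\mathrm{supp}\,\varphi'\subset\mathrm{supp}\,\varphi$. Integrate against the Fourier transform of $h$. The first term gives $T[\varphi]\Pi$. The others vanish, because $h^{(l)}(\lambda_X)\varphi'=0$. ∎

Now let $B\supset K$ be a closed subgroup and $\mathcal Y=G/B$. Suppose $\pi$ is induced from a representation of $B$ on $L^2(\mathbb R^d)\otimes\mathbb C^r$, where $\dim\mathcal Y+d=n$. A local section at the base point gives coordinates $v$ on $\mathcal Y$ and $t$ on $\mathbb R^d$. Let $z_0$ be the origin of the corresponding phase space, and $\mathrm{Op}^w$ the semiclassical Weyl calculus in this chart.

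**Lemma 1.7.** *Let $\Omega$ be a quantizer with $(1+\Lambda)^{-k}\Omega(1+\Lambda)^{-k}=O(\hbar^{-C})$ for some $k$ and $C$. Assume:*

(a) *Each $\hat X$ is a polynomial in $t,\hbar\partial_t,\hbar\partial_v$, with coefficients smooth in $v$ uniformly in $\hbar$. Its principal symbol is scalar and equals $\xi(X)$ at $z_0$. Conversely, $t,\hbar\partial_t,\hbar\partial_v$ are polynomials in the $\hat X$ with such coefficients.*

(b) *Each of $\Omega$ and $\Omega^*$ belongs to a space satisfying Lemma 1.6 with $\Pi=1$.*

(c) *There is $\kappa\in C_c^\infty(\mathcal Y)$, equal to $1$ near the base point, such that $\Omega[\varphi]=\kappa\,\Omega[\varphi]\kappa+O(\hbar^\infty)$ for $\varphi$ supported near $1$. Over $\mathrm{supp}\,\kappa$, the principal symbols take the value $\xi$ only at $z_0$.*

(d) *For compactly supported symbols $b$,*
$$(2\pi\hbar)^n\,\mathrm{Tr}(\Omega\,\mathrm{Op}^wb)\sim\mathrm{tr}\,b(z_0)+\sum_{j\ge1}\hbar^j\ell_j(b),$$
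*where the $\ell_j$ are distributions supported at $z_0$.*

(e) *The map $M\to\mathcal Y\times\mathfrak g^*$ is injective.*

*Then $\mathrm{Re}\,\Omega$ defines an invariant quantization.*

PROOF. The principal symbols satisfy the bracket relations of $\mathfrak g$, and those of $\mathfrak p$ are coordinates at $z_0$. They identify a neighbourhood of $z_0$ with one of $o$, and we denote them by $\lambda_X$. Let $f$ be supported very near $o$.

*First step: localization.* Cover $\mathrm{supp}\,\kappa$ by finitely many charts, and let $\psi_z$ be the Gaussian coherent state at $z$, cut off in $v$. By (a) and Lemma 1.6(i),
$$Q(f)^*\psi_z=O(\hbar^{-C}\langle z\rangle^{-k})\quad\text{for all }k.$$
By (a), the symbol map is proper over $\mathrm{supp}\,\kappa$. By (c), it therefore stays away from $\xi$ outside any neighbourhood of $z_0$. Since $(\hat X-\lambda_X(z))^k\psi_z=O(\hbar^{k/2}\langle z\rangle^{C_k})$, Lemma 1.6(ii) gives $Q(f)^*\psi_z=O(\hbar^{k/2}\langle z\rangle^{C_k})$ there.

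Together the two bounds give $O(\hbar^\infty\langle z\rangle^{-\infty})$. The same holds for $Q(f)\psi_z$. So $Q(f)$ is compactly microlocalized near $z_0$.

*Second step: regularity.* By equivariance, all iterated commutators of $Q(f)$ with $d\pi(\mathfrak g)$ are $O(\hbar^{-C})$. As the $\lambda_X$ include local coordinates, Beals's theorem [Zw, Chapter 8] gives $Q(f)=\mathrm{Op}^wq+O(\hbar^\infty)$, with $\hbar^{C'}q$ bounded in $C_c^\infty$.

*Third step: the symbol.* Egorov's theorem [Zw, Chapter 11] and (d) give, for every $k$,
$$\int\mathrm{tr}(qb)=(2\pi\hbar)^n\,\mathrm{Tr}(Q(f)\mathrm{Op}^wb)+O(\hbar^k)=\int\mathrm{tr}\big((f+\hbar f_k)b\big)+O(\hbar^k).$$
Here $f_k$ is a bounded family of matrix-valued test functions supported in $\mathrm{supp}f$. Taking $b=(q-f-\hbar f_k)^*$ with $k$ large, we obtain
$$Q(f)=\mathrm{Op}^w(f+\hbar f_k)+O(\hbar^2).\tag{1.1}$$
A formula of the same form holds for $\mathrm{Re}\,\Omega$.

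By equivariance, (Q2)–(Q4) now hold for functions supported in a common small open set. Suppose instead that $f$ and $f'$ are supported sufficiently near two distinct points. By (e), their supports are separated by some $\lambda_X$ or by the projection to $\mathcal Y$. Then Lemma 1.6(ii) or (1.1) gives $Q(f)Q(f')=O(\hbar^2)$. We conclude with a partition of unity and Lemma 1.5(i). ∎

# Chapter 2. Decompositions

Let $\mathfrak r$ be the radical of $\mathfrak g$, $\mathfrak n$ its largest nilpotent ideal, and $\mathfrak z$ the centre of $\mathfrak n$. Put $\eta=\xi|_{\mathfrak z}$. Choose a $\sigma$-stable Levi factor $\mathfrak s=\mathfrak k_s\oplus\mathfrak p_s$.

We use two facts from [Bi1, 3.1.3 and 3.1.5]. The algebra $\mathfrak k_s$ is reductive in $\mathfrak s$. In a simple symmetric pair, every proper $\mathfrak k$-submodule of $\mathfrak p$ is abelian.

**Theorem 2.1.** *Every H.S.T. is a direct sum of simple triples and of a triple in which*

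(i) *the map $\mathfrak p_s\to\mathfrak z^*$, $X\mapsto X\cdot\eta$, is injective;*

(ii) *$\mathfrak p\cap\mathfrak n$ is coisotropic in $\mathfrak p$.*

Let $\mathfrak s_\alpha=\mathfrak k_\alpha\oplus\mathfrak p_\alpha$ run over the minimal $\sigma$-stable ideals of $\mathfrak s$ with $\mathfrak p_\alpha\ne0$. Each is generated by $\mathfrak p_\alpha$, and $\mathfrak k_\alpha$ kills no nonzero vector of $\mathfrak p_\alpha$.

**Lemma 2.2.** *If $\mathfrak s_\alpha$ centralizes $\mathfrak z$, it is a direct factor of $\mathfrak g$.*

PROOF. Since $[\mathfrak s,\mathfrak r]\subset\mathfrak n$, complete reducibility reduces us to showing $[\mathfrak s_\alpha,\mathfrak n]=0$. Let $\mathfrak n_j$ be the upper central series of $\mathfrak n$, and suppose $j$ is minimal with $[\mathfrak s_\alpha,\mathfrak n_j]\neq0$.

The ideal $\mathfrak i$ generated by $\mathfrak s_\alpha$ centralizes $\mathfrak n_{j-1}$. So the form $\xi([\cdot,\cdot])$ on $\mathfrak n_j\times\mathfrak n$ is $\mathfrak i$-invariant. Its left kernel $E$ is a $\sigma$-stable $\mathfrak i$-module containing $\mathfrak k\cap\mathfrak n_j$.

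Thus $\sigma=-1$ on $\mathfrak n_j/E$. The action of $\mathfrak p_\alpha$ anticommutes with $\sigma$, so $\mathfrak p_\alpha$, and hence $\mathfrak s_\alpha$, acts trivially on this quotient. So does $\mathfrak i$, since it is generated as an algebra by $[\mathfrak s_\alpha,\mathfrak g]=[\mathfrak s_\alpha,\mathfrak i]$.

The ideal $[[\mathfrak i,\mathfrak n_j],\mathfrak n]$ therefore lies in $\ker\xi$, and is zero. Hence $[\mathfrak s_\alpha,\mathfrak n_j]\subset\mathfrak z$, and
$$[\mathfrak s_\alpha,\mathfrak n_j]=[\mathfrak s_\alpha,[\mathfrak s_\alpha,\mathfrak n_j]]=0,$$
a contradiction. ∎

PROOF OF THEOREM 2.1. Split off the factors given by the lemma. They are simple [Bi1, 3.2.1]. We may then assume that every $\mathfrak s_\alpha$ acts nontrivially on $\mathfrak z$.

The $G$-orbit of $\eta$ spans $\mathfrak z^*$, by Definition 1.1(iii). Since $\mathfrak s_\alpha$ is an ideal modulo $\mathfrak n$, it cannot kill $\eta$. So the annihilator $E$ of $\eta$ in $\mathfrak p_\alpha$ is a proper submodule.

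Suppose $E\neq0$. Then $\mathfrak s_\alpha$ is simple, since otherwise $\mathfrak p_\alpha$ is irreducible. Both $E$ and an invariant complement are abelian, so $\mathfrak k_\alpha+E$ is parabolic. A vector killed by a parabolic subalgebra is killed by all of $\mathfrak s_\alpha$, which is impossible. Hence $E=0$.

If $X\in\mathfrak p$ kills $\eta$, so does $[\mathfrak k_\alpha,X_\alpha]$, where $X_\alpha$ is the component of $X$ in $\mathfrak p_\alpha$. Thus every $X_\alpha$ vanishes and $X\in\mathfrak r$. This proves (i).

Finally let $X\in\mathfrak p$ be orthogonal to $\mathfrak p\cap\mathfrak n$. Then $\xi([X,\mathfrak n])=0$, and $X\in\mathfrak r$ by the above. For $A\in\mathfrak n$ and $X'\in\mathfrak p$,
$$\xi([[X,A],X'])=\xi([X,[A,X']])-\xi([A,[X,X']])=0 .$$
Hence $[X,\mathfrak n]\subset\mathfrak k$, and $(\mathrm{ad}X)^2\mathfrak n\subset\mathfrak k\cap\mathfrak p=0$. As $[X,\mathfrak g]\subset\mathfrak n$, the element $X$ of the radical is ad-nilpotent. So $X\in\mathfrak n$. ∎

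# Chapter 3. The simple case

**Theorem 3.1.** *Every simple H.S.T. has an invariant quantization for all small $\hbar$.*

Identify $\mathfrak g^*$ with $\mathfrak g$. By [Bi1, §§3.2–3.4], $\xi$ is a semisimple element of the centre of $\mathfrak k$, and there is a grading $\mathfrak g_{\mathbb C}=\mathfrak p^-\oplus\mathfrak k_{\mathbb C}\oplus\mathfrak p^+$. Either $\mathfrak g$ is complex, or it is absolutely simple and $\xi$ is hyperbolic or elliptic.

## 3.1 Hyperbolic triples

Here the grading is real, and $\mathfrak p^\pm$ denote the real subspaces. On $\mathfrak k$ we have $\xi=c\,\mathrm{tr}(\mathrm{ad}|_{\mathfrak p^+})$ with $c\ne0$. Let $B=K\exp\mathfrak p^+$, so that $\mathcal Y=G/B$ covers a real flag manifold.

Let $\Delta(g)$ be the determinant of the $\mathfrak p^+\to\mathfrak p^+$ block of $\mathrm{Ad}(g)$. Put $s=-\frac12-ic/\hbar$, and let $\pi$ be the unitary representation on functions satisfying $u(gb)=\Delta(b)^su(g)$ for $b\in B$.

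The set $\{\Delta\ne0\}\subset\mathcal Y$ is a disjoint union of lifts of the open Bruhat cell. Each lift is relatively compact, as one sees by triangulating the flag manifold compatibly with the cell. Let $\mathbf a$ equal $\Delta^s$ on the lift $\exp(\mathfrak p^-)B$ and zero elsewhere.

In translates of the chart $\exp\mathfrak p^-$, the function $\Delta$ is a polynomial. Bernstein's identity [Be] reads
$$D(s)(\Delta^2)^{s+1}=b(s)(\Delta^2)^s,$$
with $D(s)$ a differential operator polynomial in $s$ and $b$ a nonzero polynomial. It defines $\mathbf a$, by analytic continuation, as a compactly supported distribution of bounded order and size $O(\hbar^{-C})$. Put
$$\Omega u=(2\pi\hbar)^{-n}u(1)\,\mathbf a .$$
The invariance properties of $\mathbf a$ persist under continuation. So $\Omega$ is a quantizer, and
$$\hat X\Omega=0\ \ (X\in\mathfrak p^-),\qquad\Omega\hat X=0\ \ (X\in\mathfrak p^+),\qquad\hat X\Omega=\Omega\hat X=(\xi(X)+O(\hbar))\Omega\ \ (X\in\mathfrak k),$$
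where the last $O(\hbar)$ is a scalar.

It follows that $(\hat X-\xi(X))\Omega$ and $\Omega(\hat X-\xi(X))$ lie in $\hbar\,\mathcal D(\mathbb C\Omega)$. Consequently $(1+\Lambda)^k\Omega[\varphi](1+\Lambda)^k=\Omega[\varphi']$ with $\varphi'$ bounded in $C_c^\infty(G)$. Taking $k$ large gives $\Omega[\varphi]=O(\hbar^{-C})$. This is condition (b) of Lemma 1.7.

Condition (a) holds with $d=0$. Condition (d) holds because $\mathbf a=1$ in the chart $\exp\mathfrak p^-$. The phase space is $G\times_B(\xi+\mathfrak p^+)=M$, which gives (e).

The points of $\lambda^{-1}(\xi)$ other than $o$ lie over the centres of the other lifted cells. These form a discrete set disjoint from $\mathrm{supp}\,\mathbf a$, which gives (c). Lemma 1.7 proves the theorem in this case.

## 3.2 Elliptic and complex triples – Relations and invariants

Let $\mathcal O$ be the complex orbit of $\xi$, and $\mathcal O_{\mathbb R}$ its set of real points. Let $I$ be its ideal in $A=\mathrm{Sym}(\mathfrak g_{\mathbb C})$. The centralizer of $\xi$ in $G$ is connected, so $\lambda$ identifies $M$ with a component of $\mathcal O_{\mathbb R}$. Extend $X\mapsto\hat X$ to $A$ by symmetrization.

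Let $\mathcal Z$ be the complex flag variety of $\mathfrak k_{\mathbb C}+\mathfrak p^+$. We need unitary representations with two properties.

(P1) $d\pi$ kills the kernel of the map from $U(\mathfrak g_{\mathbb C})$ to the $\nu$-twisted differential operators on $\mathcal Z$, for a character $\nu=i\xi/\hbar+O(1)$ of $\mathfrak k_{\mathbb C}$.

(P2) There are unit vectors $u$ with $\hat Xu=\xi(X)u+o(1)$ for all $X$.

Choose a unitary character of $\mathrm{Ad}\,K$ with differential $\nu_0=i\xi/\hbar+O(1)$. In the complex case, induce it from the parabolic subgroup. Then (P1) holds by construction, and a Gaussian at the base point gives (P2).

In the elliptic case, take a Cartan decomposition $\mathfrak g=\mathfrak u\oplus\mathfrak u^\perp$ with $\xi\in\mathfrak u$. Label $\mathfrak p^\pm$ so that $\nu_0$ is dominant, and put $\mathfrak q=\mathfrak k_{\mathbb C}+\mathfrak p^+$. Let $\pi$ be the module $A_{\mathfrak q}(\nu_0)$ of [Vo-Zu], which is unitary by [Vo]. It is obtained by a Zuckerman functor from a module over the twisted differential operators. These functors preserve annihilators [Wa, §6.3], which gives (P1).

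The infinitesimal character of $\pi$ and the highest weight of its lowest $\mathfrak u$-type are both $i\xi/\hbar+O(1)$ [Vo-Zu, §5]. Use orthonormal bases of $\mathfrak u$ and $\mathfrak u^\perp$. On a highest weight vector $u$ of this type, each of
$$\sum_{\mathfrak u}\hat X_j^2,\qquad\sum_{\mathfrak u}\hat X_j^2-\sum_{\mathfrak u^\perp}\hat X_j^2,\qquad\sum_{\mathfrak u}\xi(X_j)\hat X_j$$
acts by $|\xi|^2+O(\hbar)$. Hence $\sum\|(\hat X_j-\xi(X_j))u\|^2=O(\hbar)$, which gives (P2).

**Lemma 3.2.** *For $r\in I_{\le d}$ we have $\hat r=\hbar\,\hat r'$, where $r'\in A_{\le d}$ is bounded and depends linearly and equivariantly on $r$.*

PROOF. The map $\mathrm{Sym}^j\mathfrak g_{\mathbb C}\to H^0(\mathcal Z,\mathrm{Sym}^jT\mathcal Z)$ is onto. Indeed, $\mathfrak p^+$ acts trivially on the fibre, so the bundle is a sum of irreducible homogeneous bundles. By the Borel–Weil theorem, a submodule of sections generating the fibre is then the whole space. Choose an invariant complement $E^j$ to the kernel.

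The operator associated with $r$ on $\mathcal Z$ is an $\hbar$-differential operator, polynomial in $\hbar$ and $\zeta=-i\hbar\nu$. Subtracting principal symbols successively, we find $e(\hbar,\zeta)\in\bigoplus_{j\le d}E^j$, polynomial in $(\hbar,\zeta)$, with the same operator. By (P1), $\hat r=\hat e(\hbar,\zeta)$.

At $(\hbar,\zeta)=(0,\xi)$ the identity is one between functions on $G_{\mathbb C}(\xi+\mathfrak p^+)=\mathcal O$. So $e(0,\xi)$ vanishes on $\mathcal O$. Its leading term vanishes on $G_{\mathbb C}\mathfrak p^+$, and is therefore zero by the choice of $E^j$. Thus $e(0,\xi)=0$ and $e(\hbar,\zeta)=O(\hbar)$. ∎

Let $c_i$ be generators of positive degree of $\mathrm{Sym}(\mathfrak p_{\mathbb C})^K$, homogeneous in each irreducible summand of $\mathfrak p_{\mathbb C}$. We write $[\gamma]$ for the $K_{\mathbb C}$-isotypic component of type $\gamma$.

**Lemma 3.3.** *There is $Z$ in the centre of $\mathfrak k$, acting invertibly on $\mathfrak p$, such that $z=Z-\xi(Z)$ has the following properties.*

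(i) *For every $\gamma$ and all large $d$,*
$$A_{\le d}[\gamma]=\mathrm{Sym}(\mathfrak p_{\mathbb C})_{\le d}[\gamma]+I_{\le d}[\gamma]+zA_{\le d-1}[\gamma]+\sum c_iA_{\le d-\deg c_i}[\gamma].$$

(ii) *$I$, $z$ and $\mathfrak p$ generate the maximal ideal of $\xi$.*

PROOF. Strongly orthogonal roots [He, Chapter VIII, §7] give commuting $\mathfrak{sl}_2$-triples $(H_i,E_i,F_i)$, with $E_i\in\mathfrak p^+$, such that the $E_i+F_i$ span a Cartan subspace $\mathfrak a$ of $\mathfrak p_{\mathbb C}$. Write $\xi=\xi_0+\sum b_iH_i$, with $\xi_0$ centralizing the triples. The $b_i$ are nonzero, and equal within each simple factor.

Let $\mathcal X\subset\mathbb C\times\mathfrak g_{\mathbb C}$ be the closure of $\{(t,t\mu):\mu\in\mathcal O\}$. The corresponding closure for $\exp(\mathfrak a)\xi$ is the cone
$$\mathcal X_0=\Big\{\Big(t,\ t\xi_0+\sum\big(x_iH_i+y_i(E_i-F_i)\big)\Big):x_i^2-y_i^2=b_i^2t^2\Big\}.$$
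Since $K_{\mathbb C}\exp(\mathfrak a)\xi$ is dense in $\mathcal O$, the ring $\mathbb C[\mathcal X]^K$ embeds in $\mathbb C[\mathcal X_0]$.

The $\mathfrak p$-components of points of $\mathcal X_0$ are semisimple. So the $c_i$ all vanish there only when $y=0$, and $t$ and the $c_i$ vanish together only at the vertex. Hence $\mathbb C[\mathcal X_0]$ and $\mathbb C[\mathcal X]^K$ are finite over $\mathbb C[t,c_i]$. This has two consequences.

First, each isotypic component of $\mathbb C[\mathcal X]/(t)=\mathrm{gr}\,\mathbb C[\mathcal O]$ is finite over $\mathbb C[c_i]$. So there is $d_0$ such that, for all $d\ge d_0$,
$$A_{\le d}[\gamma]=A_{\le d_0}[\gamma]+I_{\le d}[\gamma]+\sum c_iA_{\le d-\deg c_i}[\gamma].\tag{3.1}$$

Second, by lying over, every point of $\mathcal X$ has the same invariants as a point of $\mathcal X_0$. A point of $\mathcal O$ where all $c_i$ vanish thus has the invariants of some $\xi-2\sum_{i\in J}b_iH_i$. For $J\ne\emptyset$, the sum is not orthogonal to the centre of $\mathfrak k$. So a generic $Z$ has $z\ne0$ at all these points.

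Fix such a $Z$. The algebra $A'=A/(I,z,c_i)$ has finite-dimensional isotypic components, and $\{\xi\}$ is the only closed orbit in its spectrum. Let $\mathfrak m\subset A'$ be the ideal of $\xi$.

The support of $\bigcap\mathfrak m^k$ is closed and invariant, and misses $\xi$ by Krull's theorem. It is therefore empty, so $\mathfrak m^k[\gamma]=0$ for large $k$. Since $\mathfrak p_{\mathbb C}$ spans $\mathfrak m/\mathfrak m^2$, the algebra $\mathrm{Sym}(\mathfrak p_{\mathbb C})$ maps onto $A'$. This proves (ii). Applying it to a basis of $A_{\le d_0}[\gamma]$ and using (3.1) proves (i). ∎

## 3.3 Elliptic and complex triples – The quantizer

Put $\varepsilon=\hbar^{1/3}$ and
$$R(s)=e^{is\hat z/\varepsilon}=e^{-is\xi(Z)/\varepsilon}\pi(\exp\varepsilon^2sZ),\qquad T(\rho,a)=\int\rho(s)\,\hat a\,R(s)\,ds .$$
Let $\mathcal M_d$ be spanned by the $T(\rho,a)$ with $a\in A_{\le d}$ and $\rho$ bounded in $C_c^\infty(1,2)$. Define $\mathcal M_d[\gamma]$ in the same way, and let $\mathcal M=\bigcup\mathcal M_d$. Let $\Pi_\ell$ be the spectral projection of $\Lambda$ on $[0,\hbar^{-\ell}]$.

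**Lemma 3.4.** *For every $\ell$, the hypotheses of Lemma 1.6 hold for $\mathcal M$ and $\Pi_\ell$, with $C=0$.*

PROOF. Let $r\in I_{\le d}$ and $a\in A_{\le d}$. Lemma 3.2 and the identity $\hat zR=-i\varepsilon\partial_sR$ give
$$T(\rho,r)\in\varepsilon\mathcal M_d,\qquad T(\rho,za)\in\varepsilon\mathcal M_d .$$
If $X\in\mathfrak p_{\mathbb C}$ and $[Z,X]=\alpha X$, then $R\hat X=e^{\varepsilon^2s\alpha}\hat XR$. Hence
$$\varepsilon[d\pi(X),T(\rho,a)]\in T\big(i\varepsilon^{-2}(1-e^{\varepsilon^2s\alpha})\rho,\ Xa\big)+\varepsilon\mathcal M_d .$$
The multiplier of $\rho$ is uniformly invertible on $[1,2]$.

Let $b\in\mathrm{Sym}^k\mathfrak p_{\mathbb C}$ be homogeneous in each irreducible summand. Iterating the last formula gives
$$T(\rho,ba)\in\varepsilon^k\,\mathrm{ad}(b)\,T(\rho',a)+\varepsilon\mathcal M_{d+k-1},$$
where $\mathrm{ad}(b)$ is the symmetrized iterated commutator. With Lemma 3.3(ii), these identities give $(\hat X-\xi(X))\mathcal M\subset\varepsilon\mathcal{DM}$.

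The identities are linear and $K_{\mathbb C}$-equivariant in the polynomials involved, and the $c_i$ are invariant. So Lemma 3.3(i) gives, for large $d$,
$$\mathcal M_d[\gamma]\subset\mathcal{DM}_0+\varepsilon\,\mathcal{DM}_d[\gamma].$$
By iteration, $\varepsilon$ can be replaced by any power $\varepsilon^k$, *with the same $d$*.

Elements of $\mathcal M_0$ are bounded. For $T\in\mathcal M_d$, ellipticity of $\Lambda$ gives $T[\varphi]\Pi_\ell=O(\hbar^{-C(d,\ell)})$. Taking $k$ large gives $T[\varphi]\Pi_\ell=O(1)$. ∎

**Lemma 3.5.** *Let $W=T(\rho,1)[\varphi]$. For every $k$ there is $\ell$ with $W(1-\Pi_\ell)=O(\hbar^k)$.*

PROOF. We use the smoothing argument of Ricci and Stein [Ri-St]. The operator $W$ is the integral of $\pi(g\,e^{uZ}g^{-1})$ against a density in $(g,u)$ with bounded support and $C^1$ norm $O(\hbar^{-2})$.

Put $m=\dim\mathfrak g$. Then $(W^*W)^m$ is a similar integral of $\pi\circ\Phi$, for a fixed analytic map $\Phi:(G\times\mathbb R)^{2m}\to G$. The conjugates of $Z$ span $\mathfrak g$, so $\Phi$ is a submersion somewhere. The sum $j_\Phi$ of the squares of its maximal minors is therefore a nonzero analytic function.

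Split the integral smoothly along $j_\Phi=\delta$. The part where $j_\Phi\le2\delta$ has norm $O(\hbar^{-C}\delta^c)$ for some $c>0$. The other part $W'$ satisfies $W'\hat X=O(\hbar^{-C}\delta^{-C})$, by one integration by parts. Hence
$$(W^*W)^m(1-\Pi_\ell)=O\big(\hbar^{-C}(\delta^c+\delta^{-C}\hbar^{\ell/2})\big).$$
Take for $\delta$ a high power of $\hbar$, and then take $\ell$ large. Conclude with the inequality $\|Wu\|^{2m}\le\langle(W^*W)^mu,u\rangle$ for unit vectors $u$. ∎

We recall the calculus of [Ri2, Ne-Ve]. For $F(\mu)=\int e^{i\mu(X)}d\beta(X)$, put
$$\mathrm{Op}(F)=\int\pi(\exp\hbar X)\,d\beta(X).$$
Let $\mathcal S$ be the class of functions on $\mathfrak g^*$ supported in a fixed compact set and satisfying $\partial^\alpha F=O(\hbar^{-2|\alpha|/5})$. Estimating the mass of $\beta$ gives $\mathrm{Op}(F)=O(1)$ for $F$ bounded in $C_c^\infty$, and $\mathrm{Op}(F)=O(\hbar^{-\dim\mathfrak g})$ for $F\in\mathcal S$.

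Taylor expansion of the Campbell–Hausdorff formula gives the norm asymptotic expansion
$$\mathrm{Op}(F)\mathrm{Op}(F')\sim\mathrm{Op}\Big(FF'-\tfrac{i\hbar}2\{F,F'\}+\sum_{j\ge2}\hbar^jC_j(F,F')\Big),\tag{3.2}$$
where $C_j$ is bidifferential of order at most $j$ in each argument. We use it with one factor in $\mathcal S$. The other factor is in $\mathcal S$, or is a polynomial, or has $\beta$ of polynomially bounded mass supported in $|X|=O(\hbar^{-2/5})$.

**Lemma 3.6.** (i) *If $F\in C_c^\infty(\mathfrak g^*)$ vanishes on $\mathcal O_{\mathbb R}$, then $\mathrm{Op}(F)=O(\hbar)$.*

(ii) *If $F\in\mathcal S$ vanishes within distance $\hbar^{2/5}$ of $\mathcal O_{\mathbb R}$, then $\mathrm{Op}(F)=O(\hbar^\infty)$.*

PROOF. The variety $\mathcal O$ is smooth, so $F=\sum r_jF_j$ for real generators $r_j$ of $I$. In case (i), the $F_j$ are test functions, and we apply Lemma 3.2 and (3.2).

In case (ii), take $F_j=r_jF/\sum r_k^2\in\hbar^{-2/5}\mathcal S$. The same argument gives $\mathrm{Op}(F)=\hbar^{1/5}\mathrm{Op}(F')$ up to any order, with $F'$ of the same kind as $F$. Now iterate. ∎

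END OF THE PROOF OF THEOREM 3.1. Fix a large integer $J$. Choose $\rho\in C_c^\infty(1,2)$ with
$$\int\rho(s)s^{j-n}ds=\delta_{j0}\qquad(|j|\le J).$$
Take the quantizer $\Omega=c_0\varepsilon^{-n}T(\rho,1)$, with a constant $c_0$ to be chosen. Then $Q(f)=\mathrm{Op}(F_f)$, where
$$F_f(\mu)=c_0\varepsilon^{-n}\iint f(go)\rho(s)\,e^{is(\mu(\mathrm{Ad}(g)Z)-\xi(Z))/\varepsilon}\,ds\,d(go).$$

Lemmas 1.6, 3.4 and 3.5 give $Q(f)=\prod_jh_j(\hat X_j)\,Q(f)+O(\hbar^\infty)$ for suitable $h_j\in C_c^\infty(\mathbb R)$. By the Campbell–Hausdorff expansion, this product is, to any order, $\mathrm{Op}$ of a symbol supported in the box $\prod\mathrm{supp}\,h_j$. So for $\chi\in C_c^\infty(\mathfrak g^*)$ equal to $1$ on a large ball,
$$Q(f)=\mathrm{Op}(\chi)\mathrm{Op}(F_f)+O(\hbar^\infty).\tag{3.3}$$

Let $\mu\in\mathcal O_{\mathbb R}$. The phase is critical at $(go,s)$ exactly when $g^{-1}\mu$ is a common zero of $\mathfrak p$ and $z$. By Lemma 3.3(ii), this means $\mu=\lambda(go)$. The Hessian in $go$ is then $s\,\xi([X,[X,Z]])$, which is nondegenerate. Stationary phase in $go$ gives
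$$\partial^\alpha F_f(\mu)\sim\sum_{k\ge0}\varepsilon^{k-|\alpha|}\Big(\int\rho(s)s^{|\alpha|-k-n}ds\Big)(D_{\alpha k}f)(\mu),$$
with differential operators $D_{\alpha k}$. The expansion is locally uniform on $\mathcal O_{\mathbb R}$, with all tangential derivatives. By invariance, $D_{00}$ is a nonzero constant, and we choose $c_0$ to make it $1$.

By the moment conditions, the normal $J$-jet of $F_f$ along $\mathcal O_{\mathbb R}$ is independent of $\hbar$ up to $O(\varepsilon^{J+1})$. Let $F_0\in C_c^\infty(\mathfrak g^*)$ have the limiting jet. It restricts to $f$ on $M$ and to $0$ on the rest of $\mathcal O_{\mathbb R}$.

Everywhere we have $\partial^\alpha F_f=O(\varepsilon^{-n-|\alpha|})$. Taylor's formula therefore shows that, within distance $2\hbar^{2/5}$ of $\mathcal O_{\mathbb R}$, the difference $F_f-F_0$ locally satisfies the estimates of $\hbar^{(J+1)/15-n/3}\mathcal S$.

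Expand (3.3) by (3.2), and use Lemma 3.6(ii) to discard the part farther from $\mathcal O_{\mathbb R}$. For $J$ large we obtain
$$Q(f)=\mathrm{Op}(F_0)+O(\hbar^2).$$
A formula of the same form holds for $\mathrm{Re}\,\Omega$. Conditions (Q2)–(Q4) follow from (3.2) and Lemma 3.6(i). Finally, (P2) gives $\mathrm{Op}(F_0)u=f(o)u+o(1)$, and Lemma 1.5(i) gives (Q1). ∎

# Chapter 4. Results on triples without semisimple factor

**Theorem 4.1.** *An admissible H.S.T. satisfying (i) and (ii) of Theorem 2.1 has an invariant quantization for all small $\hbar$.*

Let $N$ be the analytic subgroup of $\mathfrak n$, and put $B=KN$ and $\mathfrak b=\mathfrak k+\mathfrak n$. We shall apply Lemma 1.7.

## 4.1 The representation

Let $V$ be the symplectic quotient of $\mathfrak p\cap\mathfrak n$, of dimension $2d$. Recall that a loop of symplectic maps preserving a coisotropic subspace has the same Maslov index on the reduced space.

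**Lemma 4.2.** *The universal cover $\tilde B$ has a unitary representation $\tau$ on $L^2(\mathbb R^d)$ with the following properties, where $\hat\tau=-i\hbar\,d\tau$.*

(i) *$\tau|_N$ is the Kirillov representation attached to $\xi|_{\mathfrak n}/\hbar$, and $t\mapsto-t$ implements $\sigma$.*

(ii) *$\hat\tau(X)$ is a polynomial in $t,\hbar\partial_t,\hbar$, whose principal symbol at the origin is $\xi(X)$. Conversely, $t$ and $\hbar\partial_t$ are polynomials in $\hat\tau(\mathfrak n)$ and $\hbar$.*

(iii) *A central element reached by a path $\gamma$ in the subgroup of $\mathfrak k$ acts by $(-1)^{m}e^{i\int_\gamma\xi/\hbar}$, where $m$ is the Maslov index of $\gamma$ on $V$.*

(iv) *If $Y\in\mathfrak k\cap\mathfrak n$ and $\mathfrak m$ is an ideal of $\mathfrak n$ containing $[\mathfrak n,Y]$, then $\hat\tau(Y)$ is a polynomial in $\hat\tau(\mathfrak m)$ with coefficients independent of $\hbar$.*

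PROOF. We prove (i)–(iii) by induction on $\dim\mathfrak n$. We use only that $\mathfrak b=\mathfrak k+\mathfrak n$, that $\mathfrak n$ is a $\sigma$-stable nilpotent ideal, and that $\xi$ is $\sigma$-invariant with $\xi([\mathfrak k,\mathfrak b])=0$.

Divide by the largest ideal of $\mathfrak b$ contained in $\mathfrak n\cap\ker\xi$. If $\mathfrak n$ becomes zero, take the character $e^{i\xi/\hbar}$. Otherwise the centre of $\mathfrak n$ is a line $\mathbb RZ$ with $\xi(Z)=1$. Let $\mathfrak a$ be the centre of the second centre $\mathfrak n_2$.

Suppose $\mathfrak a=\mathbb RZ$. Then $\mathfrak n_2$ is a Heisenberg algebra, possibly reduced to $\mathbb RZ$, and $\mathfrak n$ acts on it by inner derivations. Its centralizer is an ideal meeting $\mathfrak n_2$ in $\mathbb RZ$, so it equals $\mathbb RZ$. Thus $\mathfrak n=\mathfrak n_2=V\oplus\mathbb RZ$. Take the Schrödinger representation, and let the subgroup of $\mathfrak k$ act by $e^{i\xi/\hbar}$ times the metaplectic representation.

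Otherwise let $\mathfrak n'$ be the centralizer of $\mathfrak a$ in $\mathfrak n$. It is an ideal containing $[\mathfrak n,\mathfrak n]$ and $\mathfrak k\cap\mathfrak n$. A complement $\mathfrak t\subset\mathfrak p$ is dual to $\mathfrak a/\mathbb RZ$. Induce the representation $\tau'$ already constructed for $\mathfrak k+\mathfrak n'$, using the section $\exp\mathfrak t$. For $t\in\mathfrak t$,
$$\hat\tau(X)=\hat\tau'(e^{-\mathrm{ad}\,t}X)\quad(X\in\mathfrak n'),\qquad\hat\tau(A)=\xi(A)-\xi([t,A])\quad(A\in\mathfrak a).\tag{4.1}$$
Elements $X\in\mathfrak t$ act by $i\hbar\partial_X$, and elements of $\mathfrak k$ by $i\hbar$ times linear vector fields. Both statements hold up to polynomials in $t$ and $\hbar$ with values in $\mathbb C+\hat\tau'(\mathfrak k+\mathfrak n')$.

From $\hat\tau(\mathfrak n)$ we therefore recover, in turn, $t$, then $\hat\tau'(\mathfrak n')$, then $\hbar\partial_t$. This proves (ii). Part (i) follows from induction in stages and $\mathfrak t\subset\mathfrak p$. Part (iii) follows because the symplectic space attached to $\mathfrak n'$ is a reduction of $V$.

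We prove (iv) by a separate induction, for any Kirillov representation and any $Y$ stabilizing $\xi|_{\mathfrak n}$. Reduce again to the case of centre $\mathbb RZ$. If $\mathfrak m\subset\mathbb RZ$, then $Y$ is central and acts by the scalar $\xi(Y)$.

Otherwise choose a noncentral $A\in\mathfrak m\cap\mathfrak n_2$. Its centralizer $\mathfrak n'$ has codimension one and contains $Y$. The representation is induced from $\mathfrak n'$, with formulas (4.1) [Ki]. The algebra generated by $\hat\tau(\mathfrak m)$ contains $t$, hence $\hat\tau'(\mathfrak m\cap\mathfrak n')$, hence $\hat\tau'(Y)$ by induction. Since $e^{-\mathrm{ad}\,t}Y-Y\in\mathfrak m\cap\mathfrak n'$, it contains $\hat\tau(Y)$. ∎

We now make $\tau$ descend to $B$. The group $B$ is the semidirect product of $K_s$ with a simply connected solvable group, so $\pi_1(B)=\pi_1(K_s)$. We may take $L\subset K_s$. Semisimple analytic subgroups of a semisimple group are closed, as one sees in the adjoint group. By Theorem 2.1(ii), Maslov indices on $V$ and on $\mathfrak p$ agree. We cancel the two factors in Lemma 4.2(iii) separately.

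*The sign.* By admissibility, $L$ lifts to a closed normal subgroup of the metaplectic double cover of $K_s$, not containing $-1$. If the cover is disconnected, there is no sign to cancel, and we put $\rho_0=1$. Otherwise the quotient by $L$ is connected with compact Lie algebra, so it is a compact group times a vector group. It therefore has a finite-dimensional unitary representation $\rho_0$ in which $-1$ acts by $-\mathrm{id}$.

*The exponential.* The differentials of the unitary characters of $K_s/[K_s,K_s]$ form a cocompact subgroup of the dual of its Lie algebra. So $\tilde K_s$ has a unitary character $\chi$, with bounded differential, that equals $e^{-i\xi/\hbar}$ on $\pi_1(K_s)$.

Thus $\tau\otimes\rho_0\otimes\chi$ is a representation of $B$. From now on we denote it by $\tau$, and put $\pi=\mathrm{Ind}_B^G\tau$. Let $\Sigma$ be the self-adjoint unitary obtained by composing $u\mapsto u\circ\sigma$ with $t\mapsto-t$. It implements $\sigma$.

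## 4.2 An invariant chart

Choose a complement $\mathfrak e$ of $\mathfrak p\cap\mathfrak n$ in $\mathfrak p\cap\mathfrak r$, and write $v=w+e\in\mathfrak p_s\oplus\mathfrak e$. Let $c=(c_i)$ consist of homogeneous generators of positive degree for the $K_s$-invariant polynomials in $w$, together with the coordinates of $e$. For small $\delta$, put
$$\mathcal V=\{|c_i|<2\delta\},\qquad\mathcal V'=\{|c_i|\le\delta\}.$$
These sets are unbounded in general.

The characteristic polynomial of $\mathrm{ad}\,v$ has coefficients polynomial in $c$, because $\mathfrak n$ acts trivially on the simple subquotients of $\mathfrak g$. So $\mathrm{ad}\,v$ has small spectrum on $\mathcal V$.

The base $\mathcal Y=G/B$ is the product of a semisimple symmetric space with $\mathfrak e$. The map $v\mapsto\exp(v)B$ is an open embedding on $\mathcal V$, and the image of $\mathcal V'$ is closed. Indeed, the point determines $e$ and $e^{2\mathrm{ad}\,w}$, and the principal logarithm recovers $w$. In this chart the $c_i$ are $K$-invariant, and $\Sigma$ is the reflection $(v,t)\mapsto(-v,-t)$.

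Let $\mathcal F$ be the algebra of smooth matrix-valued functions on $\mathcal V$ whose derivatives of all orders have polynomial growth, uniformly in $\hbar$. By the Cayley–Hamilton theorem, an entire function of $\mathrm{ad}\,v$ is a polynomial in $\mathrm{ad}\,v$ with coefficients entire in $c$. Hence $e^{\mathrm{ad}\,v}$, $\cosh(\mathrm{ad}\,v)^{\pm1}$ and $(\sinh(\mathrm{ad}\,v)/\mathrm{ad}\,v)^{\pm1}$ have entries in $\mathcal F$.

The formula for the differential of $\exp$ now shows that every $\hat X$ belongs to
$$\mathcal A=\mathcal F[t,\hbar\partial_t,\hbar\partial_v].$$
Writing coefficients on the left, we also have
$$\hat\tau(Y)=(e^{\mathrm{ad}\,v}Y)^\wedge\qquad(Y\in\mathfrak b).\tag{4.2}$$
By Lemma 4.2(ii), $\mathcal F$ and the $\hat X$ generate $\mathcal A$. Condition (a) of Lemma 1.7 follows.

For $A\in\mathfrak z\cap\mathfrak p$, the operator $\hat A$ is multiplication by $\lambda_A(v)=-\xi(\sinh(\mathrm{ad}\,v)A)$.

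**Lemma 4.3.** *For small $\delta$, the coordinates of $w$ are polynomials without constant term in the $\lambda_A$, $A\in\mathfrak z\cap\mathfrak p$, with bounded coefficients in $\mathcal F$.*

PROOF. By Theorem 2.1(i), the map $X\mapsto X\cdot\eta$ on $\mathfrak p_s$ has a $K_s$-equivariant left inverse. Apply it to $\sinh(v)\cdot\eta$. We obtain $\Phi(v)\in\mathfrak p_s$, linear in the $\lambda_A$, with $\Phi(w)=w+O(|w|^2)$.

Let $P_i$ be a minimal homogeneous system of generators, over the invariants, of the equivariant polynomial maps $\mathfrak p_s\to\mathfrak p_s$. It is finite by reductivity, and no $P_i$ is constant. By the Cayley–Hamilton theorem,
$$P_i(\Phi(v))=\sum_ja_{ij}(c)P_j(w)$$
with $a_{ij}$ entire. Comparing Taylor expansions shows that $(a_{ij}(0))$ is unitriangular. So $(a_{ij})$ has a bounded inverse on $\mathcal V$. Finally, the identity map is a combination of the $P_j$. ∎

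## 4.3 The quantizer

Let $\mathcal F_c\subset\mathcal F$ and $\mathcal A_c\subset\mathcal A$ consist of the elements supported over $\mathcal V'$. They extend by zero to $\mathcal Y$. Put $\mathcal M=\mathcal A_c\Sigma$.

**Lemma 4.4.** *For small $\delta$:*

(i) *$\mathcal M\subset\mathcal D\{F\Sigma:F\in\mathcal F_c\text{ bounded}\}$.*

(ii) *If the principal symbol of $a\in\mathcal A_c$ vanishes at $z_0$, then $a\Sigma\in\hbar\,\mathcal{DM}$. If $a$ vanishes near $v=0$, then $a\Sigma\in\hbar^k\mathcal{DM}$ for all $k$.*

PROOF. Since $\Sigma$ implements $\sigma$,
$$[\hat X,a\Sigma]=(\hat Xa+a\hat X)\Sigma\qquad(X\in\mathfrak p).\tag{4.3}$$

*First step: $\mathcal A$ is spanned by $\mathcal F$ and its iterated anticommutators with $\hat{\mathfrak p}$.*

Let $0=\mathfrak n_0\subset\dots\subset\mathfrak n_q=\mathfrak n$ be the upper central series, and put $\mathfrak n_{q+1}=\mathfrak g$. Let $\mathcal A_j$ be generated by $\mathcal F$ and $\hat{\mathfrak n}_j$. By (4.2) and Lemma 4.2,
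$$\hat\tau(\mathfrak k\cap\mathfrak n_j)\subset\mathcal A_{j-1}.$$
Here we use part (iv) for $j\le q$ and part (ii) for $j=q+1$.

For $Y\in\mathfrak k\cap\mathfrak n_j$, apply (4.2) to $\cosh(\mathrm{ad}\,v)^{-1}Y\in\mathfrak k\cap\mathfrak n_j$. This gives
$$\hat Y+(\tanh(\mathrm{ad}\,v)Y)^\wedge\in\mathcal A_{j-1},\qquad\text{where }\tanh(\mathrm{ad}\,v)Y\in\mathfrak p\cap\mathfrak n_j.\tag{4.4}$$

Filter $\mathcal A_j$ by the degree in $\hat{\mathfrak n}_j$ over $\mathcal A_{j-1}$. Commutators with $\hat{\mathfrak n}_j$ preserve $\mathcal A_{j-1}$ and do not raise the degree. By (4.4), an element of degree $k\ge1$ is, modulo lower degree, a sum of terms $a\hat X$ with $X\in\mathfrak p\cap\mathfrak n_j$ and $\deg a<k$. Modulo lower degree, $a\hat X=\frac12(\hat Xa+a\hat X)$.

Induction on $j$ and $k$ proves the claim. The reduction preserves supports in $v$, so it applies to $\mathcal A_c$ and $\mathcal F_c$.

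*Second step: proof of (i).* By the first step and (4.3), it suffices to treat $F\Sigma$ with $F\in\mathcal F_c$. By Lemma 4.3, $|v|$ is polynomially bounded in terms of the $\lambda_A$. So $F=(1+\sum\lambda_A^2)^kF'$ with $F'\in\mathcal F_c$ bounded. By (4.3), $[\hat A,F'\Sigma]=2\lambda_AF'\Sigma$. This proves (i).

*Third step: proof of (ii).* Modulo $\hbar$, the algebra $\mathcal A$ is $\mathcal F[y]$, where $y$ denotes the phase space coordinates other than $v$. Let $\mathcal J$ be the ideal generated by the symbols $\lambda_X$, $X\in\mathfrak p$. By (4.3), it suffices to place the symbol of $a$ in $\mathcal J$, with coefficients supported over $\mathcal V'$.

The first step, applied to symbols, gives $y\equiv y(v)$ modulo $\mathcal J$. Here $y(v)$ has scalar entries independent of $\hbar$, and $y(0)=0$. So we may assume that $a=F\in\mathcal F_c$ with $F(0)=0$.

The functions $\lambda_X(v,y(v))$, $X\in\mathfrak p$, lie in $\mathcal J$. They include a coordinate system at $v=0$, since the $\lambda_X$ are coordinates at $z_0$. By Lemma 4.3, the coordinates of $w$ also lie in $\mathcal J$.

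Split $F$ by a cutoff in $w$ near $0$. One part is divisible by $|w|^2$. For small $\delta$, the other part is supported in the coordinate neighbourhood, where Hadamard's lemma applies.

If $a$ vanishes near $v=0$, all coefficients can be chosen to vanish there too. We may then iterate. ∎

PROOF OF THEOREM 4.1. Choose an even function $\theta\in C_c^\infty(-\delta,\delta)$ equal to $1$ near $0$, and put
$$\Omega=(\pi\hbar)^{-n}\prod_i\theta(c_i)\;\Sigma .$$
This is a self-adjoint quantizer. We check the remaining conditions of Lemma 1.7.

Condition (b) follows from Lemma 4.4, applied to $\hbar^{-n}\mathcal M$.

For (c), take $\kappa$ supported near $v=0$. Let $\kappa_0$ equal $1$ near $0$ and be supported in the interior of $\{\kappa=1\}$. For $\varphi$ supported near $1$, Lemma 4.4 gives
$$(1-\kappa)\Omega[\varphi]=(1-\kappa)\big((1-\kappa_0)\Omega\big)[\varphi]=O(\hbar^\infty).$$
The adjoint estimate follows. The third step above shows that $z_0$ is the only common zero of the $\lambda_X$, $X\in\mathfrak p$, over $\mathrm{supp}\,\kappa$.

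Condition (d) follows from $\mathrm{Tr}(\Sigma\,\mathrm{Op}^wb)=2^{-n}\mathrm{tr}\,b(z_0)$.

For (e), the fibre of $M\to\mathcal Y$ is $N/(K\cap N)$. As $N$ acts unipotently on $\mathfrak g^*$, the stabilizer of $\xi$ in $N$ is connected. It therefore equals $K\cap N$, so $\lambda$ is injective on the fibre. ∎

The direct summands of an admissible triple are admissible. Theorems 2.1, 3.1 and 4.1, with Lemma 1.5(ii), thus prove the existence part of Theorem 1.4.

# Chapter 5. The obstruction – An example in dimension 10

## 5.1 Necessity

**Proposition 5.1.** *An H.S.T. with an invariant quantization is admissible.*

Iterating (Q4) bounds its error by $O(\hbar\langle X\rangle^C)$ for all $X$. Given $f$, choose $F\in C_c^\infty(\mathfrak g^*)$ equal to $1$ on $\lambda(\mathrm{supp}f)$. Define $\mathrm{Op}$ as in §3.3; formula (3.2) holds for any Lie group. Then $Q'(f)=\mathrm{Op}(F)Q(f)$ satisfies
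$$Q'(f)=Q(f)+O(\hbar),\qquad\hat XQ'(f)=Q(\lambda_Xf)+O(\hbar).\tag{5.1}$$

Call a bounded family of vectors $u$ a *wave packet* if $Q(f)u=f(o)u+O(\sqrt\hbar)$ for all $f$.

Let $x_1,\dots,x_{2n}$ be the coordinates $\lambda_X$ given by a basis of $\mathfrak p$. Let $\chi$ be a real cutoff, equal to $1$ near $o$ and supported in a convex coordinate neighbourhood. Put $A_0=Q(\chi)$ and $A_j=Q(\chi x_j)$.

**Lemma 5.2.** *There is a wave packet of norm $1$.*

PROOF. Put $c^0=(1,0,\dots,0)$. Apply (Q1) and (Q2) to functions concentrating at $o$. A diagonal argument gives unit vectors $u$ with $(A_j-c_j^0)u\to0$.

Let $\gamma$ be a Gaussian with $\int\gamma^2=1$, and put
$$u(s)=\prod_j\gamma(A_j/\sqrt\hbar-s_j)\,u,\qquad\text{so that}\quad\int\|u(s)\|^2ds=1 .$$
By Plancherel's formula in $s$, the commutator $[A_k,\gamma(A_j/\sqrt\hbar-s)]$ has norm $O(\|[A_k,A_j]\|/\sqrt\hbar)=O(\sqrt\hbar)$ as a map into $L^2(ds;H)$. Hence
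$$\int\|(A_j-\sqrt\hbar\,s_j)u(s)\|^2ds=O(\hbar),\qquad\int\|(A_j-c_j^0)u(s)\|^2ds=o(1).$$
Some normalized vector $u'=u(s)/\|u(s)\|$ therefore satisfies $A_ju'=c_ju'+O(\sqrt\hbar)$, with $c\to c^0$.

Let $y$ be the point with coordinates $c_j/c_0$. For any $f$, the function $(f-f(y))\chi^2$ is a combination of the $\chi\cdot(x_j-x_j(y))$ with test function coefficients. So (Q2) gives $Q(f)u'=f(y)u'+O(\sqrt\hbar)$. Translate by an element near $1$ carrying $y$ to $o$. ∎

PROOF OF PROPOSITION 5.1. Fix an ultrafilter converging to $0$. Let $\mathcal W\ne0$ be the closure of the classes of wave packets in the Hilbert space ultraproduct. By (Q0), it is preserved by $\pi(K)$ and by the operators $U(X)=\pi(\exp\sqrt\hbar X)$, $X\in\mathfrak p$.

Let $\chi_1$ equal $1$ near $o$, with support in the interior of $\{\chi=1\}$. A wave packet $u$ has the same class as $u'=Q'(\chi_1)u$, and (5.1) gives $\hat Xu'=\xi(X)u'+O(\sqrt\hbar)$ for $X\in\mathfrak g$. So $U$ is strongly continuous on $\mathcal W$, and the Campbell–Hausdorff formula gives
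$$U(X)U(X')=e^{i\xi([X,X'])/2}\,U(X+X').$$

By the Stone–von Neumann theorem, $\mathcal W=L^2(\mathbb R^n)\otimes\mathcal W_0$. Since $K$ normalizes $U$, the universal cover $\tilde L$ acts by $\omega\otimes\rho$. Here $\omega$ is the metaplectic representation, and $\rho$ is a homomorphism into the unitary group of $\mathcal W_0$. We show that $\rho$ is norm continuous.

Choose a nonzero $\psi\in C_c^\infty(\mathfrak p)$, put $U(\psi)=\int\psi(X)U(X)\,dX$, and let $T=U(\psi)Q'(\chi_1)$. For $X\in\mathfrak p$ and $X'$ in a compact set,
$$\sqrt\hbar\,d\pi(X)U(X')=\partial_XU(X')+U(X')\,d\pi(O(\hbar)).$$
Integration by parts and (5.1) give $\hat XT=O(\sqrt\hbar)$.

For $Y$ in the Lie algebra of $L$, put $T_s=\pi(e^{sY})T$ with $s$ small. Again $\hat XT_s=O(\sqrt\hbar)$ for $X\in\mathfrak p$. By (5.1) and equivariance,
$$\hat XT_s=Q(\lambda_X\chi^k)T_s+O(\hbar)\qquad(X\in\mathfrak g,\ k\ge1).$$
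In particular $A_jT_s=O(\sqrt\hbar)$ for $j\ge1$.

Since $Y\in[\mathfrak k,\mathfrak k]$, the function $\lambda_Y$ vanishes to second order at $o$. Write $\lambda_Y\chi^3=\sum(\chi x_i)f_{ij}(\chi x_j)$. Then
$$\frac d{ds}T^*T_s=\frac i\hbar\,T^*\hat YT_s=\frac i\hbar\sum(A_iT)^*Q(f_{ij})A_jT_s+O(1)=O(1).$$
Passing to the limit, $U(\psi)^*\omega(e^{sY})U(\psi)\otimes\rho(e^{sY})$ is Lipschitz in norm near $s=0$. A matrix coefficient of the first factor is continuous and nonzero at $0$. So $\rho(e^{sY})$ is norm continuous, and hence so is $\rho$.

Thus $d\rho$ takes bounded values. A nilpotent element $E$ is conjugate to $2E$, so $\|d\rho(E)\|=2\|d\rho(E)\|$ and $d\rho(E)=0$. Nilpotent elements generate the Lie algebra of $L$, so $\rho$ is trivial.

The action of $\tilde L$ on $\mathcal W$ factors through $L$. Therefore so does $\omega$, which is admissibility. ∎

This completes the proof of Theorem 1.4.

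## 5.2 Examples

**Corollary 5.3.** *An invariant quantization exists in each of the following cases:*

- *$\mathfrak g$ is solvable or semisimple;*
- *$\mathfrak k$ has a compact Levi factor;*
- *$\pi_2(M)=0$;*
- *$\mathfrak p$ contains a $K$-invariant Lagrangian subspace.*

PROOF. The semisimple case follows from Theorem 3.1 and Lemma 1.5. In the other cases, $L$ is trivial, or $\pi_1(K)=\pi_2(M)=0$, or all Maslov indices vanish by reduction. ∎

**Theorem 5.4.** *There is a simply connected symplectic symmetric space of dimension $10$ which has no invariant quantization, even for its transvection group.*

PROOF. Let $W=W_+\oplus W_-$ be the orthogonal sum of two symplectic planes. Put
$$\mathfrak g=\mathfrak{sp}(W)\ltimes(W\oplus\Lambda^2W),\qquad[w,w']=w\wedge w',$$
with $\Lambda^2W$ central in the nilpotent factor. Let $\sigma$ be induced by $\mathrm{id}_{W_+}\oplus(-\mathrm{id}_{W_-})$. Let $\xi\in(\Lambda^2W)^*$ be the symplectic form of $W_-$, extended by zero. Then
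$$\mathfrak p=\mathfrak p_s\oplus W_-\oplus(W_+\wedge W_-),\qquad\mathfrak p_s\simeq\mathrm{Hom}(W_+,W_-).$$

The algebra $\mathfrak k$ fixes $\xi$. The form $\xi([\cdot,\cdot])$ is nondegenerate on $W_-$, and it puts the other two summands, each of dimension $4$, in duality.

Every nonzero ideal of $\mathfrak g$ contains one of the two irreducible summands of $\Lambda^2W$, and $\xi$ vanishes on neither. So we have an H.S.T. with $\dim M=10$. Its algebra is generated by $\mathfrak p$, so it is contained in that of any H.S.T. defining $M$.

Here $L$ has Lie algebra $\mathfrak{sp}(W_+)\oplus\mathfrak{sp}(W_-)$. Rotate $W_+$ through one full positive turn and $W_-$ through one full negative turn. This loop is contractible in $Sp(W)$, so it lifts to a loop in $L\subset G$.

Reducing $\mathfrak p$ along the isotropic subspace $W_+\wedge W_-$ leaves $W_-$. The Maslov index of the loop on $\mathfrak p$ is therefore $-1$. The triple is not admissible, and Proposition 5.1 applies. ∎

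**Remark 5.5.** This space carries invariant formal star products, by [Fe]. So the existence of an invariant formal star product does not imply that of an invariant quantization.

# References

[Be] I. N. Bernstein, The analytic continuation of generalized functions with respect to a parameter, *Funct. Anal. Appl.* 6 (1972).

[Ber] F. A. Berezin, Quantization in complex symmetric spaces, *Math. USSR Izv.* 9 (1975).

[Bi1] P. Bieliavsky, *Espaces symétriques symplectiques*, thesis, arXiv:math/0703358.

[Bi2] P. Bieliavsky, Strict quantization of solvable symmetric spaces, *J. Symplectic Geom.* 1 (2002).

[Bi3] P. Bieliavsky, *Symmetric spaces, non-formal star products and Drinfel'd twists*, arXiv:2601.10456.

[Bi-De-Sp] P. Bieliavsky, S. Detournay, Ph. Spindel, The deformation quantizations of the hyperbolic plane, *Comm. Math. Phys.* 289 (2009).

[Bi-Ga] P. Bieliavsky, V. Gayral, Deformation quantization for actions of Kählerian Lie groups, *Mem. Amer. Math. Soc.* 236 (2015).

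[Bo-Le-Up] D. Borthwick, A. Lesniewski, H. Upmeier, Non-perturbative deformation quantization of Cartan domains, *J. Funct. Anal.* 113 (1993).

[Ca-Gu-LF-Ra] M. Cahen, S. Gutt, L. La Fuente-Gravy, J. Rawnsley, On $Mp^c$-structures and symplectic Dirac operators, arXiv:1307.1634.

[vD-Pe] G. van Dijk, M. Pevzner, Ring structures for holomorphic discrete series and Rankin–Cohen brackets, *J. Lie Theory* 17 (2007).

[Du] M. Duflo, Théorie de Mackey pour les groupes de Lie algébriques, *Acta Math.* 149 (1982).

[Fe] B. Fedosov, A simple geometrical construction of deformation quantization, *J. Differential Geom.* 40 (1994).

[He] S. Helgason, *Differential Geometry, Lie Groups, and Symmetric Spaces*, Academic Press, 1978.

[Ki] A. A. Kirillov, Unitary representations of nilpotent Lie groups, *Russian Math. Surveys* 17 (1962).

[La] N. P. Landsman, *Mathematical Topics between Classical and Quantum Mechanics*, Springer, 1998.

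[Ne-Ve] P. D. Nelson, A. Venkatesh, The orbit method and analysis of automorphic forms, *Acta Math.* 226 (2021).

[Ri-St] F. Ricci, E. M. Stein, Harmonic analysis on nilpotent groups and singular integrals II, *J. Funct. Anal.* 78 (1988).

[Ri1] M. A. Rieffel, Deformation quantization of Heisenberg manifolds, *Comm. Math. Phys.* 122 (1989).

[Ri2] M. A. Rieffel, Lie group convolution algebras as deformation quantizations of linear Poisson structures, *Amer. J. Math.* 112 (1990).

[Sc] P. Schmitt, Strict quantization of coadjoint orbits, arXiv:1907.03185.

[Un] A. Unterberger, J. Unterberger, Quantification et analyse pseudo-différentielle, *Ann. Sci. École Norm. Sup.* 21 (1988).

[Vo] D. A. Vogan, Unitarizability of certain series of representations, *Ann. of Math.* 120 (1984).

[Vo-Zu] D. A. Vogan, G. J. Zuckerman, Unitary representations with non-zero cohomology, *Compositio Math.* 53 (1984).

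[Wa] N. R. Wallach, *Real Reductive Groups I*, Academic Press, 1988.

[We] A. Weinstein, Traces and triangles in symmetric symplectic spaces, *Contemp. Math.* 179 (1994).

[Zw] M. Zworski, *Semiclassical Analysis*, Amer. Math. Soc., 2012.
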